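\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dN}{\,\frac{dN}{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp level set estimates for Fourier series in BMO]{Sharp level set estimates for Fourier series in $\BMO$ with polynomial frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate of decay of the level sets of the series $\sum n^{-1}e^{2\pi iP(n)x}$ for every integer polynomial $P$ of degree at least two. We give an asymptotic formula on each interval, and upper and lower bounds with the same exponent that are uniform over the fundamental intervals of the continued fraction algorithm. We also write the series as an explicit sum of logarithms plus a H\"older continuous function, and compute the John--Nirenberg exponent of a general class of Fourier series with gaps.
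\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of John and Nirenberg \cite{JN} says that a function of bounded mean oscillation is far from its averages only on exponentially small sets. For a $1$-periodic integrable function $f$ and an interval $I$, let $f_I$ be the mean of $f$ over $I$ and put
\[
 \|f\|_I=\frac1{|I|}\int_I|f-f_I|,
 \qquad
 \mu_I(f,\lambda)=\frac{\big|\{x\in I:|f(x)-f_I|>\lambda\}\big|}{|I|}.
\]
The theorem states that if $f\in\BMO$, that is, if $\|f\|_*=\sup_I\|f\|_I<\infty$, then
\[
 \sup_{|I|\le 1}\mu_I(f,\lambda)=O\big(e^{-\lambda/\epsilon}\big)
\]
for some $\epsilon>0$. Garnett and Jones \cite{GJ} proved that the infimum $\varepsilon(f)$ of these $\epsilon$ is comparable to the distance in $\BMO$ from $f$ to $L^\infty$.

Chamizo, C\'ordoba and Ubis \cite{CCU} bounded the seminorm of Fourier series with gaps and examined the case $k=2$ of
\[
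 F_k(x)=\sum_{n=1}^\infty\frac{e(n^kx)}{n},
 \qquad e(x)=e^{2\pi ix}.
\]
They described its points of convergence. On the interval $I=I_{p/q}$ of the numbers whose continued fraction begins with that of $p/q$, they proved
\begin{equation}\label{ccu}
 e^{-c_q\lambda\sqrt q}\ll\mu_I(F_2,\lambda)\ll e^{-\lambda\sqrt{2q}}.
\end{equation}
Here $c_q$ is $\sqrt2$, $2$ or $2\sqrt2$ according as $4\mid q$, $q$ is odd or $q\equiv2\pmod 4$, so the exponents agree only in the first case. Oganesyan \cite{Og} extended the convergence criterion to $k\ge3$ and obtained
\begin{equation}\label{og}
 \mu_I(F_k,\lambda)\le
 \exp\Big(-\frac{kq^{1/k}}{A_k}\big(\lambda-Cq^{-1/(2^k(k-1))}\log q\big)\Big),
\end{equation}
where $A_k$ is the best constant in $|\sum_{n=1}^be(an^k/b)|\le A_kb^{1-1/k}$ for $(a,b)=1$. Both upper bounds also hold on subintervals of $I_{p/q}$. No lower bound is given in \cite{Og}.

\medskip

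We determine the true exponents in both settings of \cite{CCU}. In \S\ref{s_gaps} we compute $\varepsilon(f)$ for series with gaps and nonnegative coefficients. For polynomial frequencies we reach the endpoint exponent, with arbitrary signs.

In \S\ref{s_poly}, which contains the main results, we study
\begin{equation}\label{defF}
 F(x)=\sum_{n=1}^\infty\frac{e(P(n)x)}{n}.
\end{equation}
Throughout, $P\in\Z[t]$ has degree $k\ge2$ and leading coefficient $c>0$; the case $c<0$ follows by conjugation. Let $\sigma_I$ be the largest modulus of a normalized complete exponential sum of $P$ at a rational in the closure of~$I$. We prove that on every bounded interval
\[
 \mu_I(F,\lambda)\sim C_I\,e^{-k\lambda/\sigma_I}
 \qquad\text{as }\lambda\to\infty
\]
with an explicit $C_I>0$. For $I=I_{p/q}$ we prove, uniformly in $p/q$ and $\lambda>0$,
\begin{equation}\label{intro}
 \mu_I(F,\lambda)=\exp\Big(-\frac{k}{\sigma_I}\big(\lambda+O(q^{-2\alpha})\big)\Big),
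\end{equation}
where $\alpha>0$ comes from Weyl's inequality. For $k=2$ this closes the gap in \eqref{ccu} for every $q$. For $k\ge3$ it contains \eqref{og}, improves its exponent by a power of $q$ for almost all intervals, reduces its error term and supplies the matching lower bound.

One question remains. For $k=2$ the error in \eqref{intro} amounts to a constant factor. We show that this is false for every $k\ge3$ and that the error cannot be $o(q^{-1/k})$, but we reach $O(q^{-1/k+\epsilon})$ only under the standard conjecture on Weyl sums. Conversely, enlarging our range for $\alpha$ would improve Weyl's inequality for certain smooth sums.

We do not use the metric theory of continued fractions, on which \cite{CCU} and \cite{Og} rely. We start from the circle method decomposition familiar from the work of Bourgain \cite{Bo1} and of Stein and Wainger \cite{SW}. We then cut the series at a point depending on $\lambda$, and bound the first part pointwise and the second by a high moment.

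\section{The exponent of a series with gaps}\label{s_gaps}

Let $\{\nu_n\}_{n=1}^\infty$ be an increasing sequence of positive integers and let $a_n\ge0$ satisfy, for some $\delta>0$,
\begin{equation}\label{gapcond}
 \sum_{n=1}^\infty a_n^2<\infty,
 \qquad
 \frac{\nu_{n+1}}{\nu_n}\ge1+\delta a_n.
\end{equation}
This is the sufficient condition for $\sum a_ne(\nu_nx)\in\BMO$ of Osikiewicz and Tonge, recalled in \cite[\S1]{CCU}. Define
\[
 \Delta=\lim_{R\to\infty}\frac1{\log R}\,\sup_{X\ge1}\sum_{X<\nu_n\le RX}a_n.
\]
The supremum is subadditive in $\log R$, so the limit exists and is also the infimum over $R>1$. Since $a_n\to0$, we have $\delta a_n\le(1+o(1))\log(\nu_{n+1}/\nu_n)$, and hence $\Delta\le1/\delta$.

\begin{theorem}\label{gaps}
 Assume \eqref{gapcond} and let $g(x)=\sum b_ne(\nu_nx)$ with $|b_n|\le a_n$. Then $\varepsilon(g)\le\Delta$, with equality if $b_n=a_n$ for all $n$.
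\end{theorem}

In particular $\sum a_ne(\nu_nx)$ lies in the closure of $L^\infty$ in $\BMO$ if and only if $\Delta=0$. For $\nu_n=n^k$ and $a_n=1/n$ we have $\Delta=1/k$, and here the infimum defining $\varepsilon(g)$ causes no loss.

\begin{theorem}\label{signs}
 There is a constant $C$ depending only on $P$ such that if $g(x)=\sum b_ne(P(n)x)$ with $|b_n|\le1/n$, then
 \[
  \mu_I(g,\lambda)\le Ce^{-k\lambda}
  \qquad\text{for all $|I|\le1$ and $\lambda>0$}.
 \]
\end{theorem}

Theorem~\ref{asymp} below shows that this is sharp, apart from the value of $C$, for every $P$.

\section{Polynomial Fourier series in \texorpdfstring{$\BMO$}{BMO}}\label{s_poly}

Rationals are written in lowest terms with positive denominator. For $r=a/b$ and $m\in\Z$ put
\[
 S(r,m)=\frac1b\sum_{n=1}^be\Big(\frac{aP(n)+mn}{b}\Big),
 \qquad S(r)=S(r,0).
\]
We use two known estimates. Hua's bound, in the form given in \cite{Ch} and \cite{St}, says that $|\sum_{n=1}^be(R(n)/b)|\le C_kb^{1-1/k}$ if $R\in\Z[t]$ has degree at most $k$ and the greatest common divisor of $b$ and the nonconstant coefficients of $R$ is $1$. For $R(t)=aP(t)+mt$ this divisor divides $c$, so
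\begin{equation}\label{hua}
 S(a/b,m)\ll b^{-1/k}.
\end{equation}
Next, if $k\ge 3$ and $R\in\R[t]$ has degree $k$ and leading coefficient within $b^{-2}$ of $a/b$, then
\begin{equation}\label{weyl}
 \sum_{n\le X}e(R(n))\ll X^{1+\epsilon}\Big(\frac1b+\frac1X+\frac b{X^k}\Big)^{1/D},
 \quad D=\min\big(2^{k-1},k(k-1)\big).
\end{equation}
This combines Weyl's inequality \cite[Lemma 2.4]{Va} with a consequence \cite{Bo2} of the main conjecture in Vinogradov's mean value theorem, proved in \cite{BDG}. We fix
\[
 \alpha=\frac14\quad\text{if }k=2,
 \qquad\qquad
 0<\alpha<\frac1{kD}\quad\text{if }k\ge3.
\]
In both cases $\alpha\le1/(2k)$. Unless otherwise stated, constants depend only on $P$, $\alpha$ and, where it appears, an arbitrary $\epsilon>0$.

The first result isolates the singularities of $F$. Let
\[
 \ell(u)=\log|u|-\frac{i\pi}2\sgn u,
 \qquad
 L(u)=\begin{cases}-\ell(2u)-i\pi u&\text{if }0<|u|<1/2,\\0&\text{if }|u|\ge1/2.\end{cases}
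\]

\begin{theorem}\label{structure}
 There is a $1$-periodic function $H$, H\"older continuous of exponent $\alpha$, with the following property. At an irrational $x$ with convergents $p_j/q_j$, the series \eqref{defF} converges if and only if
 \[
  B(x)=\frac1k\sum_jS(p_j/q_j)\,L\big(q_j(q_jx-p_j)\big)
 \]
 converges, and then $F(x)=B(x)+H(x)$.
\end{theorem}

Since $L(q_j(q_jx-p_j))=\log(q_{j+1}/q_j)+O(1)$, this contains the criteria of \cite{CCU} and \cite{Og}, where $P$ is a monomial and the remainder is shown to be bounded. Passing from a bounded to a H\"older remainder is an idea that Marmi, Moussa and Yoccoz \cite{MMY} used to compare Brjuno functions. For $F_2$, a related functional equation with an error term continuous away from the origin is due to Rivoal and Seuret \cite{RS}.

In \cite[\S2]{CCU} it is shown that $\limsup_{|I|\to0}\|F_k\|_I\le3(12\pi)^{1/3}/k$, which is about $10.06/k$. We obtain the exact value.

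\begin{corollary}\label{osc}
 We have $\limsup_{|I|\to0}\|F\|_I=\|\ell\|_*/k$, where the seminorm of $\ell$ is taken over all bounded intervals of $\R$ and satisfies $\|\ell\|_*\le\sqrt{1+\pi^2/4}<1.87$.
\end{corollary}

We turn to the level sets. For a bounded interval $I$ let
\[
 \sigma_I=\max\big\{|S(r)|:r\in\overline I\cap\Q\big\}.
\]
By \eqref{hua}, this maximum exists and is attained at finitely many points, provided that $S$ does not vanish on all of $I\cap\Q$. To check this, take a prime $b\equiv1\pmod k$ not dividing $c$. Modulo $b$ we have $\sum_{n=1}^bP(n)^{(b-1)/k}\equiv-c^{(b-1)/k}\not\equiv0$, while $\sum_{n=1}^bn^{(b-1)/k}\equiv0$. So $P$ does not permute the residues, and the irreducibility of the cyclotomic polynomial gives $S(a/b)\ne0$ for every $a$. These fractions are dense.

From now on $I_{p/q}$ denotes any closed interval with endpoints $p/q$ and $p'/q'$ such that
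\[
 |pq'-p'q|=1,\qquad q\le q'\le2q.
\]
The closures of the intervals in \eqref{ccu} and \eqref{og} are of this form. The length of $I=I_{p/q}$ is $1/(qq')$ and its rationals have denominator at least $q$, so $\sigma_I\ll q^{-1/k}$. The following is our main theorem.

\begin{theorem}\label{main}
 There is a constant $C$ such that for all $I=I_{p/q}$ and $\lambda>0$
 \[
  \exp\Big(-\frac k{\sigma_I}\big(\lambda+Cq^{-2\alpha}\big)\Big)
  \le\mu_I(F,\lambda)\le
  \exp\Big(-\frac k{\sigma_I}\big(\lambda-Cq^{-2\alpha}\big)\Big).
 \]
 The same upper bound holds for $\mu_K(F,\lambda)$ for every interval $K\subset I$.
\end{theorem}

We call $Cq^{-2\alpha}$ the \emph{shift}. For cubes it is $O(q^{-1/6+\epsilon})$, against $O(q^{-1/16}\log q)$ in \eqref{og}. For large $k$ the exponent of $1/q$ is about $2/k^3$ instead of being exponentially small. In degree two the shift disappears.

\begin{corollary}\label{quad}
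 If $k=2$, then $\mu_I(F,\lambda)\asymp e^{-2\lambda/\sigma_I}$ uniformly in $I=I_{p/q}$ and $\lambda>0$. For $P(n)=n^2$ this reads
 \[
  \mu_I(F_2,\lambda)\asymp
  \begin{cases}
   e^{-\lambda\sqrt{2b}}&\text{if $4\mid qq'$, with $b$ the even one of $q,q'$,}\\
   e^{-2\lambda\sqrt b}&\text{otherwise, with $b$ the least odd one of $q,q'$.}
  \end{cases}
 \]
\end{corollary}

On a fixed interval, of any kind, there is an asymptotic formula. Let $\gamma$ be Euler's constant and, for $r\in\Q$, let
\[
 \Gamma_r=\lim_{X\to\infty}\Big(\sum_{n\le X}\frac{e(P(n)r)}n-S(r)\log X\Big),
\]
which exists because $e(P(n)r)$ is periodic with mean $S(r)$.

\begin{theorem}\label{asymp}
 Let $I$ be a bounded interval and let $\mathcal R$ be the set of rationals $r\in\overline I$ with $|S(r)|=\sigma_I$. Put $m_r=1$ if $r$ is an endpoint of $I$ and $m_r=2$ otherwise. Then
 \[
  \lim_{\lambda\to\infty}e^{k\lambda/\sigma_I}\mu_I(F,\lambda)
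  =\frac{e^{-\gamma}}{2\pi c|I|}\sum_{r\in\mathcal R}m_r\exp\Big(k\re\frac{\Gamma_r-F_I}{S(r)}\Big).
 \]
\end{theorem}

For example, if $P(n)=n^k$ and $I=[0,1]$, then $\mathcal R=\{0,1\}$, $\Gamma_0=\Gamma_1=\gamma$ and $F_I=0$. Therefore
\[
 \big|\{x\in[0,1]:|F_k(x)|>\lambda\}\big|\sim\frac{e^{(k-1)\gamma}}{\pi}\,e^{-k\lambda}.
\]

The last result concerns the size of $\sigma_I$ and of the shift in higher degree. Fix a nonzero smooth function $\psi$ supported in $(0,1)$ with $\int\psi=0$, and let $\Psi(\xi)=\int\psi(u)e(\xi u)\,du$.

\begin{proposition}\label{shift}
 Let $k\ge3$.

 {\rm(a)} The sum of $\sigma_I^2$ over all $I=I_{p/q}\subset[0,1]$ with $Q\le q\le2Q$ is $O(Q^{2-4/(k+2)+\epsilon})$.

 {\rm(b)} For some $\eta>0$ there are intervals $I=I_{p/q}$ with arbitrarily large $q$ and $\|F\|_I\gg q^{-1/k}+q^\eta\sigma_I$. Consequently the shift in the upper bound of Theorem~\ref{main} cannot be replaced by $o(q^{-1/k})$, and no inequality $\mu_I(F,\lambda)\le C_1e^{-C_2\lambda/\sigma_I}$ with $C_2>0$ holds uniformly.

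 {\rm(c)} Assume that for every $\epsilon>0$
 \begin{equation}\label{conj}
  \sum_{n\le X}e(P(n)x)\ll X^{1+\epsilon}\Big(\frac1q+\frac q{X^k}\Big)^{1/k}
  \qquad\text{when }\Big|x-\frac pq\Big|\le\frac1{q^2}.
 \end{equation}
 Then Theorem~\ref{main} holds with shift $Cq^{-1/k+\epsilon}$.

 {\rm(d)} If the upper bound of Theorem~\ref{main} holds with shift $Cq^{-\theta}$, where $\theta\le1/k$, then for every $p/q$, with $N=q^{2/k}$,
 \[
  \sum_{n=1}^\infty\frac Nn\,\Psi\Big(\frac{P(n)}{2N^k}\Big)e\Big(\frac{pP(n)}q\Big)\ll_\psi N^{1-k\theta/2}.
 \]
\end{proposition}

There are $\asymp Q^2$ intervals in (a). Thus $1/\sigma_I\ge q^{2/(k+2)-\epsilon}$ for all but a vanishing proportion of them, whereas \eqref{og} has $q^{1/k}$. The hypothesis \eqref{conj} is the usual conjecture on Weyl sums \cite[Ch.~3]{Mo}. The sum in (d) is a smooth Weyl sum of length $N$. Any $\theta>2/(kD)$ would improve \eqref{weyl} for it, and $\theta=1/k$ would give square root cancellation with no loss at all. We cannot decide whether $\theta=1/k$ is admissible.

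\section{Proof of the results}

\begin{proof}[Proof of Theorem~\ref{gaps}]
 Here constants depend on $\delta$ and on $\{a_n\}$. We have $\delta a_n\nu_n\le\nu_{n+1}-\nu_n$. Setting aside the last term of each sum and telescoping the others,
 \[
  \sum_{\nu_n\le X}a_n\nu_n\ll X,
  \qquad
  \sum_{X<\nu_n\le Y}a_n\le\max_{X<\nu_n\le Y}a_n+\frac{Y-X}{\delta X}.
 \]
 Let $|I|=1/M\le1$ and let $g^{>Y}$ be the part of $g$ with frequencies greater than $Y$. By the first estimate, $g-g^{>M}$ varies by $O(1)$ on $I$. As in Gallagher's lemma \cite{Ga}, majorize the indicator of $I$ by a multiple of a Fej\'er kernel whose Fourier transform is supported in $[-M,M]$. The second estimate then gives, for $Y\ge M$,
 \begin{equation}\label{gall}
  \frac1{|I|}\int_I|g^{>Y}|^2
  \ll\sum_{j\ge\lfloor Y/M\rfloor}\Big(\sum_{\substack{jM<\nu_n\le(j+1)M\\ \nu_n>Y}}a_n\Big)^2
  \ll\sum_{\nu_n>Y}a_n^2+\frac MY.
 \end{equation}
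 In particular $g-g_I=g^{>M}+O(1)$ on $I$.

 Let $\Delta'>\Delta$ and let $R$ be large. Choose $\eta<1$ with $\sum_{\nu_n>1/\eta}a_n^2\le1/R$ and suppose $|I|\le\eta$. Then
 \[
  |g-g_I|\le\Delta'\log R+C+|g^{>RM}|\quad\text{on }I,
  \qquad
  \int_I|g^{>RM}|^2\le\frac{C|I|}R,
 \]
 with $C$ independent of $R$. Apply the Calder\'on--Zygmund decomposition to $|g^{>RM}|^2$ at height $1$. We get disjoint intervals $K\subset I$, of total length at most $C|I|/R$, such that $|g_K-g_I|\le V:=\Delta'\log R+C+2$, and $|g-g_I|\le V$ almost everywhere outside their union. Iterating as in \cite{JN} gives $\mu_I(g,mV)\le(C/R)^m$ for $m\in\Z^+$. An interval with $\eta<|I|\le1$ splits into intervals of length between $\eta/2$ and $\eta$, on which the means of $g$ are $O(1/\eta)$. Hence $\varepsilon(g)\le V/\log(R/C)$. Let $R\to\infty$ and then $\Delta'\to\Delta$.

 Now let $b_n=a_n$. By \eqref{gall} and the remark preceding it, the mean of $g$ on $[0,1/M]$ is $\sum_{\nu_n\le M}a_n+O(1)$. So for each $R>1$ there is $M\ge1$ such that $I=[0,1/M]$ and $K=[0,1/(RM)]$ satisfy $|g_K-g_I|\ge\Delta\log R-O(1)$. If $\epsilon>\varepsilon(g)$, the means of $e^{|g-g_I|/\epsilon}$ over $I$ are uniformly bounded. Jensen's inequality on $K$ then gives $R^{\Delta/\epsilon-1}\ll1$, whence $\epsilon\ge\Delta$.
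\end{proof}

\medskip

The remaining proofs share some notation. Fix a smooth $\phi\ge0$ supported in $[1,2]$ with $\int\phi(t)\,dt/t=1$, and let $\Phi(u)=\int_u^\infty\phi(t)\,dt/t$. Put
\[
 f_N(x)=\sum_n\phi\Big(\frac nN\Big)\frac{e(P(n)x)}n,
 \qquad
 F^X=\int_0^Xf_N\dN.
\]
Thus $F^X(x)=\sum_n\Phi(n/X)e(P(n)x)/n$, and $F^X\to F$ in $L^2$. The function
\[
 J(u)=\int\phi(t)e(cut^k)\,\frac{dt}t
\]
belongs to the Schwartz class and satisfies $|J|\le J(0)=1$. We compare $f_N$ with
\[
 M_N(x)=\sum_{\substack{r=a/b\in\Q\\ b\le N^{k/2}}}S(r)J\big(N^k(x-r)\big).
\]
Given $N\ge1$ and $x$, the \emph{height} of $r=a/b$ is
\[
 h(r)=b\big(1+N^k|x-r|\big)=b+N^k|bx-a|.
\]
We call $r$ \emph{dominant} if $h(r)<N^{k/2}$. This implies $|x-r|<N^{-k/2}$.

\begin{lemma}\label{heights}
 Any set of rationals of height at least $T$ contributes $O(T^{-1/k})$ to $M_N(x)$ and $O(N^kT^{-1/k})$ to $M_N'(x)$. At most one rational $r$ is dominant, and
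 \begin{equation}\label{dom}
  M_N(x)=S(r)J\big(N^k(x-r)\big)+O(N^{-1/2}),
 \end{equation}
 where the first term is omitted if there is none.
\end{lemma}

\begin{proof}
 By \eqref{hua} and the decay of $J$ and $J'$, the term of $r$ in $M_N$ or in $N^{-k}M_N'$ is $O\big(h(r)^{-1/k}(1+N^k|x-r|)^{-2}\big)$. The rationals in the sum are $N^{-k}$-separated, and the first claim follows. For $a/b\ne a'/b'$ we have
 \begin{equation}\label{sep}
  1\le b|b'x-a'|+b'|bx-a|,
 \end{equation}
 so $h(a/b)h(a'/b')\ge N^k$. This gives uniqueness, and \eqref{dom} is the first claim with $T=N^{k/2}$.
\end{proof}

\begin{lemma}\label{approx}
 The difference $E_N=f_N-M_N$ satisfies $E_N\ll N^{-k\alpha}$ and $E_N'\ll N^{k-k\alpha}$.
\end{lemma}

\begin{proof}
 As $E_N=0$ for $N\le1/2$, we may suppose that $N$ is large. The Fourier transform of $J$ has compact support, so $E_N$ is a trigonometric polynomial of degree $O(N^k)$. By Bernstein's inequality it is enough to prove the first bound.

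 Let $Q=AN^{k-1}$, with a constant $A\ge1$ such that $|P'|\le Q/2$ on $[N,2N]$. By Dirichlet's theorem there is $a_0/b_0$ with $b_0\le Q$ and $|b_0cx-a_0|\le1/Q$. Write $r=a_0/(cb_0)=a/b$ and $\beta=x-r$. Then $b_0\le b\le cb_0$ and $|\beta|\le1/(bQ)$. By \eqref{sep}, every other rational has height $\gg N$. Lemma~\ref{heights} gives
 \[
  M_N(x)=S(r)J(N^k\beta)+O(N^{-1/k}).
 \]
 This remains true when $r$ does not occur in $M_N$, since then $b>N$ and $S(r)\ll N^{-1/k}$.

 If $b_0>AN$, then $k\ge3$ and $M_N(x)\ll N^{-1/k}$. Partial summation and \eqref{weyl} give $f_N(x)\ll N^{-k\alpha}$, and we are done.

 If $b_0\le AN$, Poisson summation gives
 \[
  f_N(x)=\sum_{m\in\Z}S(r,m)\int\phi(t)\,e\Big(\beta P(Nt)-\frac{mNt}b\Big)\frac{dt}t.
 \]
 For $m\ne0$ the derivative of the phase is at least $|m|N/(2b)$ in modulus, and its higher derivatives are $O(N/b)$. Two integrations by parts and \eqref{hua} bound these terms in total by $O(b^{-1/k}(b/N)^2)=O(N^{-1/k})$. The integral for $m=0$ differs from $J(N^k\beta)$ by
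 \[
  \int e(c\beta N^kt^k)\,\Big(e\big(\beta(P(Nt)-cN^kt^k)\big)-1\Big)\phi(t)\,\frac{dt}t.
 \]
 The factor in large parentheses and its derivative are $O(|\beta|N^{k-1})$. One integration by parts shows that this integral is $O(1/N)$.
\end{proof}

Define
\[
 H_0=\int_0^\infty E_N\dN,
 \qquad
 T_Y=\int_Y^\infty M_N\dN,
 \qquad
 G=T_1.
\]
By Lemma~\ref{approx},
\begin{equation}\label{holder}
 |H_0(x+y)-H_0(x)|\ll\int_0^\infty N^{-k\alpha}\min\big(1,|y|N^k\big)\dN\ll|y|^\alpha.
\end{equation}
The proof of the next lemma shows that $T_Y$ converges absolutely almost everywhere. Hence $F=G+H_0$ almost everywhere.

\begin{lemma}\label{local}
 Let $I=I_{p/q}$ and $x\in I$. For $N\ge1$,
 \begin{equation}\label{l1}
  |M_N(x)|+N^{-k}|M_N'(x)|\ll q^{-1/k}+q^{1/k}N^{-1}.
 \end{equation}
 For $N\ge q^{2/k}$ there is a function $m_N$ with
 \begin{equation}\label{l2}
  |M_N(x)|\le m_N(x)+O(N^{-1/2}),
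  \quad 0\le m_N\le\sigma_I,
  \quad\int_Im_N^{3k}\ll q^{-3}N^{-k}.
 \end{equation}
 For $Y\ge q^{2/k}$, we have $T_Y\ll q^{-1/k}$ on $I$ outside a set of measure $O(Y^{-k})$, and the mean of $|T_Y|$ over any subinterval of $I$ of length $Y^{-k}$ is $O(q^{-1/k})$.
\end{lemma}

\begin{proof}
 The rationals in $I$ have height at least $q$. A rational $a/b\notin I$ is at distance at least $1/(2qb)$ from both endpoints, so its height is at least $N^k/(2q)$. Now \eqref{l1} follows from Lemma~\ref{heights}.

 If $N\ge q^{2/k}$, the rationals outside $I$ have height at least $N^{k/2}/2$. By \eqref{dom}, the first two assertions in \eqref{l2} hold with
 \[
  m_N(x)=\sup_{r\in I\cap\Q}\big|S(r)J\big(N^k(x-r)\big)\big|.
 \]
 For $T\ge q$ there are $O(T^2/q^2)$ rationals in $I$ with denominator at most $T$. Therefore
 \[
  \int_Im_N^{3k}\ll N^{-k}\sum_{a/b\in I}b^{-3}\ll q^{-3}N^{-k}.
 \]
 Finally, $T_Y\ll q^{-1/k}(1+W)$ with $W=q^{1/k}\int_Y^\infty m_N\,dN/N$. Minkowski's inequality gives $\int_IW^{3k}\ll Y^{-k}$, and the last two claims follow from the inequalities of Chebyshev and H\"older.
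\end{proof}

Fix an integer $s$ with $2s\ge\max(3k,1/\alpha)$. Lemma~\ref{approx} and \eqref{l2} with $I=[0,1]$ give $\int_0^1|f_N|^{2s}\ll N^{-k}$, a form of the classical upper bound in Waring's problem. By Minkowski's inequality,
\begin{equation}\label{moment}
 \int_0^1|F-F^Z|^{2s}\ll Z^{-k}\qquad\text{for }Z\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{signs}]
 Let $R_Y(x)=\sum_{n>Y}b_ne(P(n)x)$. Its Fourier coefficients are majorized by those of $F-F^{Y/2}$. As Hardy and Littlewood observed, this implies the same inequality for the $L^{2s}$ norms, by Parseval's identity. So $\int_0^1|R_Y|^{2s}\ll Y^{-k}$ for $Y\ge2$, and hence also for $Y\ge1$.

 Put $X=|I|^{-1/k}$. The terms with $n\le X$ vary on $I$ by $O(|I|X^k)=O(1)$, and the mean of $|R_X|$ on $I$ is $O(1)$ by H\"older's inequality. Thus for $Y\ge X$
 \[
  |g-g_I|\le\log(Y/X)+|R_Y|+C\qquad\text{on }I.
 \]
 We may assume $\lambda\ge C+1$ and take $Y=Xe^{\lambda-C-1}$. The level set is then contained in $\{|R_Y|>1\}$, whose measure in $I$ is $O(Y^{-k})=O(|I|e^{-k\lambda})$.
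\end{proof}

For $u\ne0$ let $\Lambda(u)=\int_1^\infty J(uv)\,dv/v$, so that
\begin{equation}\label{intJ}
 \int_X^ZJ(N^k\beta)\dN=\frac1k\big(\Lambda(X^k\beta)-\Lambda(Z^k\beta)\big).
\end{equation}
Changing the order of integration, $\Lambda(u)=k\int_1^\infty(1-\Phi(t))e(cut^k)\,dt/t$. The expansions of the sine and cosine integrals give $\int_1^\infty e^{iyv}\,dv/v=-\gamma-\ell(y)+O(|y|)$. Hence, as $u\to0$,
\begin{equation}\label{Lam}
 \Lambda(u)=-\ell(u)-\gamma-\log(2\pi c)-k\kappa+O(|u|),
 \qquad\kappa=\int_1^2\Phi(t)\,\frac{dt}t.
\end{equation}
Moreover $\Lambda'(u)=-J(u)/u$. It follows that $\Omega=\Lambda-L$ extends to a Lipschitz function on $\R$ with $|\Omega(u)|+|\Omega'(u)|\ll(1+|u|)^{-2}$ almost everywhere.

\begin{proof}[Proof of Theorem~\ref{structure}]
 Set
 \[
  H(x)=H_0(x)+\frac1k\sum_{r=a/b}S(r)\Omega\big(b^2(x-r)\big).
 \]
 The rationals with $2^j\le b<2^{j+1}$ are $4^{-j-1}$-separated. Their contribution is $O(2^{-j/k})$ and has Lipschitz constant $O(4^j2^{-j/k})$. So the sum is H\"older continuous of exponent $1/(2k)\ge\alpha$, and by \eqref{holder} $H$ has the stated regularity.

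 Let $x$ be irrational. By Weyl's equidistribution theorem and partial summation, $F^X(x)-\sum_{n\le X}e(P(n)x)/n\to0$, so it suffices to study $F^X(x)$. With $Q=X^{k/2}$, \eqref{intJ} gives
 \[
  F^X(x)=\int_0^XE_N(x)\dN+\frac1k\sum_{b\le Q}S(r)\Big(\Lambda\big(b^2(x-r)\big)-\Lambda\big(Q^2(x-r)\big)\Big).
 \]
 The sum $\sum_{b\le Q}S(r)\Omega(Q^2(x-r))$ tends to $0$. Indeed, for fixed $Q_0$ the part with $b\le Q_0$ tends to $0$, and the rest is $O(Q_0^{-1/k})$. Therefore
 \begin{equation}\label{FX}
  F^X(x)=H(x)+\frac1k\sum_{b\le Q}S(r)\Big(L\big(b^2(x-r)\big)-L\big(Q^2(x-r)\big)\Big)+o(1).
 \end{equation}
 By Legendre's theorem only convergents of $x$ contribute to this sum. Let $q_j\le Q<q_{j+1}$. For $i<j$ we have $|x-p_i/q_i|>1/(2q_iq_{i+1})\ge1/(2Q^2)$, so $L(Q^2(x-r))$ can be nonzero only for $r=p_j/q_j$. For this $r$,
 \[
  0\le\re L\big(Q^2(x-r)\big)\le\re L\big(q_j^2(x-r)\big),
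 \]
 and the imaginary part of $L$ is bounded. If $B_j$ denotes the partial sums of $B(x)$, then \eqref{FX} becomes
 \[
  F^X(x)=H(x)+(1-\vartheta)B_{j-1}+\vartheta B_j+o(1),
 \]
 where $0\le\vartheta\le1$, and $\vartheta=0$ when $Q=q_j$. Thus $F^X(x)$ converges if and only if $B_j$ does, and the limits differ by $H(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{osc}]
 Write $B=k^{-1}\sum_{r=a/b}S(r)L(b^2(x-r))$ and consider the block $2^j\le b<2^{j+1}$. An interval of length at most $4^{-j}$ meets the supports of $O(1)$ of its terms, and $L\in\BMO(\R)$. A longer interval $I$ meets $O(4^j|I|)$ supports, and $L\in L^1(\R)$. So the block has $L^1$ norm and seminorm $O(2^{-j/k})$. Since $H$ is continuous, it is enough to prove the formula for the sum over $b\le Q$, with $Q$ fixed.

 Near each of these rationals that sum is $-k^{-1}S(r)\ell(x-r)$ plus a continuous function, and elsewhere it is continuous. The formula follows from $\ell(tu)=\ell(u)+\log t$ for $t>0$ and $\max|S(r)|=S(0)=1$.

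 For the numerical bound, by scaling and reflection it suffices to consider $[a,1]$ and $[-a,1]$ with $0<a<1$. The variances of $\ell$ on these intervals are
 \[
  1-\frac{a\log^2a}{(1-a)^2}
  \qquad\text{and}\qquad
  1+\frac{v^2+\pi^2/4}{\cosh^2v},\quad v=\frac12\log a.
 \]
 Both are at most $1+\pi^2/4$, because $\cosh^2v\ge1+v^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
 We prove both inequalities for $G$, with the smaller shift $C\omega$, where $\omega=q^{-1/k}$. Adding a function that varies by at most $\omega'$ on $I$ increases the shift by at most $\omega'$. The theorem then follows from $F=G+H_0$ and \eqref{holder}. Write $\sigma=\sigma_I$. As $\sigma\ll\omega$, constant factors in front of the exponentials can be absorbed in the shift.

 Let $K\subset I$ be an interval and $X=|K|^{-1/k}\ge q^{2/k}$. By \eqref{l1}, the variation of $G-T_X$ on $K$ is
 \[
  \ll X^{-k}\int_1^XN^k\big(q^{-1/k}+q^{1/k}N^{-1}\big)\dN\ll\omega.
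 \]
 By Lemma~\ref{local} the mean of $|T_X|$ on $K$ is also $O(\omega)$. Hence for $Y\ge X$
 \begin{equation}\label{split}
  G(x)-G_K=\int_X^YM_N(x)\dN+T_Y(x)+O(\omega)
  \qquad\text{on }K.
 \end{equation}
 By \eqref{l2} the integral has modulus at most $\sigma\log(Y/X)+O(\omega)$. Therefore $|G-G_K|\le\sigma\log(Y/X)+C_1\omega$ on $K$ outside a set of measure $O(Y^{-k})$. For $\lambda\ge C_1\omega$ take $Y=X\exp((\lambda-C_1\omega)/\sigma)$, to get
 \[
  \mu_K(G,\lambda)\ll\exp\big(-k(\lambda-C_1\omega)/\sigma\big).
 \]
 For smaller $\lambda$ this is trivial. The upper bound is proved.

 For the lower bound take $K=I$, so that $q^2\le X^k\le2q^2$. Choose $r=a/b\in I$ with $|S(r)|=\sigma$ and put $X_1=(3b)^{2/k}>X$. Since $b\ge q$ and $\sigma\ll b^{-1/k}$,
 \begin{equation}\label{delay}
  \sigma\log(X_1/X)\ll b^{-1/k}\log(3b/q)\ll\omega.
 \end{equation}
 For $Y\ge X_1$ let $K_1\subset I$ be an interval of length $Y^{-k}$ containing $r$. If $x\in K_1$ and $X_1\le N\le Y$, then $h(r)\le2b<N^{k/2}$. So $r$ is dominant, and \eqref{dom} gives
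 \[
  M_N(x)=S(r)+O\big(\sigma(N/Y)^k+N^{-1/2}\big).
 \]
 The range $X\le N\le X_1$ contributes $O(\omega)$ to \eqref{split}, by \eqref{l2} and \eqref{delay}. Consequently
 \[
  G(x)-G_I=S(r)\log(Y/X)+T_Y(x)+O(\omega)\qquad\text{on }K_1.
 \]
 The mean of $|T_Y|$ on $K_1$ is $O(\omega)$. Thus $|G-G_I|>\sigma\log(Y/X)-C_2\omega$ on at least half of $K_1$. Take $Y=X\exp((\lambda+C_2\omega)/\sigma)$, with $C_2$ so large that \eqref{delay} ensures $Y\ge X_1$. Then
 \[
  \mu_I(G,\lambda)\ge\tfrac12(X/Y)^k=\tfrac12\exp\big(-k(\lambda+C_2\omega)/\sigma\big).\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quad}]
 Choose $1\le u,v\le2c$ with $uq+vq'\equiv1\pmod{2c}$. The rational $r=(up+vp')/(uq+vq')\in I$ has denominator $b\le6cq$ coprime to $2c$, so the quadratic Gauss sum satisfies $|S(r)|=b^{-1/2}$. Hence $\sigma_I\gg q^{-1/2}=q^{-2\alpha}$, and the shift only changes the bounds by a constant factor.

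 For $P(n)=n^2$, the value of $|S(a/b)|^{-2}$ is $b/2$ if $4\mid b$, $b$ if $b$ is odd, and infinite otherwise. The denominators in the interior of $I$ are $uq+vq'$ with $u,v\ge1$, and they give values at least $(q+q')/2\ge q$. If $4\mid q$, the minimum over $I$ is therefore $q/2$. If $4\mid q'$, it is $q'/2\le q$. If $q$ is odd and $4\nmid q'$, it is $q$. Finally let $q\equiv2\pmod4$. An interior denominator is then either odd and greater than $q'$, or has $v$ even and is greater than $2q'$. So the minimum is~$q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
 Here constants may depend on $I$. Write $\sigma=\sigma_I$, $t=e^{-k\lambda/\sigma}$ and $Z=At^{-1/k}$, with a parameter $A>1$. By \eqref{moment}, for every $\eta>0$,
 \begin{equation}\label{tail}
  \big|\{x\in I:|F(x)-F^Z(x)|>\eta\}\big|\ll\eta^{-2s}A^{-k}t.
 \end{equation}

 We first discard the points far from $\mathcal R$. By \eqref{hua} there are $0<\sigma'<\sigma$ and a neighbourhood of $\overline I$ in which $|S(r)|\le\sigma'$ for all rationals $r\notin\mathcal R$. For $x\in I$ and large $N$, any dominant rational lies in this neighbourhood. Choose $C_0$ such that $|J(u)|\le\sigma'/\sigma$ for $|u|\ge C_0$.

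 Let $V\ge C_0$ and suppose that $x\in I$ is at distance at least $Vt$ from $\mathcal R$. By \eqref{dom} and Lemma~\ref{approx}, $|f_N(x)|\le\sigma+O(N^{-k\alpha})$ for all $N\ge1$, and $\sigma$ can be replaced by $\sigma'$ when $N^k\ge C_0/(Vt)$. Integrating, for large $\lambda$,
 \[
  |F^Z(x)|\le\lambda-\frac{\sigma-\sigma'}k\log V+\sigma'\log A+O(1),
 \]
 with a constant independent of $A$ and $V$. If $V$ is large in terms of $A$, then $|F^Z(x)-F_I|\le\lambda-1$. By \eqref{tail}, the part of the level set at distance at least $Vt$ from $\mathcal R$ has measure $O(A^{-k}t)$. So it is an arbitrarily small multiple of $t$ once $V$ is large enough.

 Now fix $V$ and $r=a/b\in\mathcal R$, and let $x=r+ut\in I$ with $0<|u|\le V$. We claim that, in measure with respect to $u$, as $\lambda\to\infty$,
 \begin{equation}\label{claim}
  F(x)-\frac{S(r)}\sigma\lambda\longrightarrow
  \Gamma_r-\frac{S(r)}k\big(\gamma+\log(2\pi c)+\ell(u)\big).
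 \end{equation}
 To see this, let $A$ be arbitrary again. For $N\le Z$ we have $h(r)\le b(1+A^kV)$. So if $X$ is large in terms of $A$ and $V$, then $r$ is dominant for $X\le N\le Z$. By \eqref{dom}, Lemma~\ref{approx} and \eqref{intJ},
 \[
  F^Z(x)=F^X(x)+\frac{S(r)}k\big(\Lambda(X^kut)-\Lambda(A^ku)\big)+O(X^{-k\alpha}).
 \]
 For fixed $X$ we have $F^X(x)\to F^X(r)$ as $\lambda\to\infty$. By partial summation, $F^X(r)-S(r)(\log X+\kappa)\to\Gamma_r$ as $X\to\infty$. Inserting \eqref{Lam}, and letting first $\lambda$ and then $X$ tend to infinity, we find that $F^Z(x)-S(r)\lambda/\sigma$ tends to the right-hand side of \eqref{claim} minus $S(r)\Lambda(A^ku)/k$. This last term tends to $0$ as $A\to\infty$, and \eqref{tail} completes the proof of \eqref{claim}.

 Since $|S(r)|=\sigma$ and $|\lambda+z|-\lambda\to\re z$ uniformly for bounded $z$, it follows that, in measure,
 \[
  |F(x)-F_I|-\lambda\longrightarrow\frac\sigma k\log\frac{u_r}{|u|},
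  \qquad
  u_r=\frac{e^{-\gamma}}{2\pi c}\exp\Big(k\re\frac{\Gamma_r-F_I}{S(r)}\Big).
 \]
 For $V>u_r$, the part of the level set within $Vt$ of $r$ therefore has measure $(m_ru_r+o(1))t$. Sum over $r\in\mathcal R$ and let $V\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shift}]
 (a) There are $O(Q^2)$ such intervals and each point lies in $O(1)$ of them. For any $T\ge1$, \eqref{hua} gives
 \[
  \sigma_I^2\ll T^{-2/k}+\sum_{a/b\in I,\ b\le T}|S(a/b)|^2.
 \]
 By orthogonality,
 \[
  \sum_{a/b\in[0,1],\ b\le T}|S(a/b)|^2\le2\sum_{b\le T}\frac1b\,\#\{1\le n,m\le b:\ b\mid P(n)-P(m)\}.
 \]
 The pairs with $P(n)=P(m)$ contribute $O(T)$. By the divisor bound the others contribute $O\big(T^\epsilon\sum_{n,m\le T}1/\max(n,m)\big)=O(T^{1+\epsilon})$. Hence $\sum\sigma_I^2\ll Q^2T^{-2/k}+T^{1+\epsilon}$, and we take $T=Q^{2k/(k+2)}$.

 (d) Put $w_q(n)=n^{-1}\Psi(P(n)/2q^2)$ and
 \[
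  U(p,q)=\int_0^1F\Big(\frac pq+\frac u{2q^2}\Big)\psi(u)\,du=\sum_nw_q(n)\,e\Big(\frac{pP(n)}q\Big).
 \]
 For $(p,q)=1$ choose $I=I_{p/q}$ with left endpoint $p/q$. It has length between $1/(2q^2)$ and $1/q^2$, and $\int\psi=0$, so
 \begin{equation}\label{U}
  U(p,q)\ll\|F\|_I.
 \end{equation}
 On the other hand $\|F\|_I=\int_0^\infty\mu_I(F,\lambda)\,d\lambda$. If the upper bound of Theorem~\ref{main} holds with shift $\omega$, this gives
 \begin{equation}\label{mean}
  \|F\|_I\le\omega+\sigma_I/k.
 \end{equation}
 With $\omega=Cq^{-\theta}$ we obtain $U(p,q)\ll q^{-\theta}=N^{-k\theta/2}$, which is (d).

 (b) Let $Q$ be large, $N=Q^{2/k}$, and let $q$ run over the primes in $[Q,2Q]$. The function $\Psi$ is entire and nonzero, it decays rapidly on $\R$, and $\Psi(0)=0$. Hence
 \[
  w_q(n)\ll N^{-1}(1+n/N)^{-3},
  \qquad
  \sum_n|w_q(n)|^2\gg N^{-1}.
 \]
 By orthogonality,
 \[
  \sum_q\sum_{p=0}^{q-1}|U(p,q)|^2=\sum_qq\sum_{q\mid P(n)-P(m)}w_q(n)\overline{w_q(m)}.
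 \]
 The terms with $P(n)=P(m)$ are nonnegative and contribute $\gg Q^2/(N\log Q)$. A nonzero difference $P(n)-P(m)$ has $O(\log(2nm))$ prime factors, so the other terms contribute $O(Q\log Q)$. Also $U(0,q)\ll1$. Since $k\ge3$, we conclude that
 \[
  \sum_q\sum_{p=1}^{q-1}|U(p,q)|^2\gg\frac{Q^{2-2/k}}{\log Q}.
 \]
 There are $O(Q^2/\log Q)$ pairs $(p,q)$ in this sum. Fix $0<\eta<2/(k+2)-1/k$. By (a), the sum of $Q^{2\eta}\sigma_I^2$ over the corresponding intervals is $o(Q^{2-2/k}/\log Q)$. So some pair satisfies $|U(p,q)|^2\gg Q^{-2/k}+Q^{2\eta}\sigma_I^2$, and \eqref{U} gives the first claim.

 For these intervals \eqref{mean} forces $\omega\gg q^{-1/k}$. An inequality $\mu_I(F,\lambda)\le C_1e^{-C_2\lambda/\sigma_I}$ would imply $\|F\|_I\ll\sigma_I$, which fails for them.

 (c) By the proof of Theorem~\ref{main}, it suffices to show that $H_0$ varies by $O(q^{-1/k+\epsilon})$ on $I=I_{p/q}$. For $x\in I$, partial summation, \eqref{conj} and \eqref{l1} give
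 \[
  |E_N(x)|+N^{-k}|E_N'(x)|\ll N^\epsilon\big(q^{-1/k}+q^{1/k}N^{-1}\big).
 \]
 Let $A=1/(k^2\alpha)\ge2/k$. For $N\le q^{2/k}$ use the bound for $E_N'$ together with $|I|\le q^{-2}$. For $q^{2/k}<N\le q^A$ use the bound for $E_N$. After renaming $\epsilon$, these two ranges contribute $O(q^{-1/k+\epsilon})$. By Lemma~\ref{approx}, the range $N>q^A$ contributes $O(q^{-Ak\alpha})=O(q^{-1/k})$.
\end{proof}

\end{document}
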